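\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newcommand\Z{\mathbb Z}\newcommand\C{\mathbb C}\renewcommand\P{\mathbb P}
\newcommand\bL{\mathbb L}\newcommand\bH{\mathbb H}
\newcommand\cA{\mathcal A}\newcommand\cB{\mathcal B}\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}\newcommand\cE{\mathcal E}\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}\newcommand\cN{\mathcal N}\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}\newcommand\cV{\mathcal V}
\newcommand\RG{\mathrm R\Gamma}
\DeclareMathOperator\RHom{RHom}\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Perf{Perf}\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Cone{Cone}\DeclareMathOperator\Spec{Spec}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
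\newtheorem{keythm}{Theorem}\renewcommand\thekeythm{\Alph{keythm}}
\theoremstyle{remark}\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{The Fano of lines of an arbitrary cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth complex cubic fourfold, Kemboi and Segal identified the derived category of the Fano of lines with the symmetric square of the Kuznetsov component. We determine what happens for an arbitrary cubic fourfold, with any singularities and over any noetherian ring. For smooth cubics the theorem survives whenever $2$ is invertible. In characteristic $2$ it fails, but it is restored by using the divided square. For singular cubics the square embeds fully faithfully, and its image is cut out by one explicit orthogonality condition for each singular point.

The main step is an equivalence, valid for every cubic fourfold, between the derived category of the Fano of lines and a component of the derived category of the Hilbert square.
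\end{abstract}

\maketitle

\section{Introduction}

Let $Y\subset \P^5_k$ be a cubic fourfold, flat over a noetherian ring $k$, with no condition on its singularities. Write $F_Y$ for its Fano scheme of lines,\footnote{We regard $F_Y$ as a derived zero locus in the Grassmannian. This is the ordinary Fano scheme whenever its fibres have dimension four, for instance when the fibres of $Y$ have isolated singularities.} and
$$\cA_Y=\langle \cO(1),\cO(2),\cO(3)\rangle^\perp\subset \Perf(Y)$$
for its Kuznetsov component. When $k=\C$ and $Y$ is smooth, Kemboi and Segal \cite{KS} proved Galkin's conjecture that
\begin{equation}\label{KSthm} D^b(F_Y)\cong \Sym^2\cA_Y. \end{equation}
The purpose of this paper is to remove both hypotheses.

Neither can simply be deleted. In characteristic $2$ the right-hand side of \eqref{KSthm} is not a proper category (Remark \ref{char2}). For a nodal complex cubic the two sides have different Euler characteristics (Remark \ref{euler}).

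The first problem is solved by the \emph{divided square} $\Gamma^2\cC$ of a dg category $\cC$, which is obtained by applying the derived divided square to the morphism complexes (Section \ref{divided}). It depends only on $\cC$, and it equals $\Sym^2\cC$ when $2$ is invertible.

The second problem comes from the lines through the singular points. By a \emph{singular point} we mean a closed point $y$ at which $Y$ is not smooth over $k$. The lines through $y$ form the (derived) intersection $S_y$ of a quadric and a cubic in $\P^4_{\kappa(y)}$. We define a complex $\cI_y$ on $F_Y$ by the triangle
$$\cI_y\to \cO_{F_Y}\otimes_k\kappa(y)\to \cO_{S_y}.$$
For a complex cubic with a single node, $S_y$ is a K3 surface and $\cI_y$ is its ideal sheaf.

\begin{keythm}\label{thmA}
For every cubic fourfold $Y$ over $k$ there is a fully faithful $k$-linear functor $\Gamma^2\cA_Y\to \Perf(F_Y)$, which induces an equivalence
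$$\Gamma^2\cA_Y\;\cong\;\big\{\,N\in \Perf(F_Y)\;:\; \RHom(N,\cI_y)=0\text{ for every singular point }y\,\big\}.$$
The right-hand side is all of $\Perf(F_Y)$ if and only if $Y$ is smooth over $k$.
\end{keythm}

In particular \eqref{KSthm} holds for smooth cubics over every field of characteristic other than $2$, including characteristic $3$. Over any field, two smooth cubic fourfolds with dg equivalent Kuznetsov components have derived equivalent Fano varieties.

The earlier results on \eqref{KSthm} concern smooth complex cubics. Bottini and Huybrechts \cite{BH} treated special families. The general proof in \cite{KS} goes through matrix factorizations and a variation of GIT, and its authors note that smoothness enters in just one step. Bati, Luo and Thomas \cite{BLT} gave a second proof, using an explicit kernel and the Bondal--Orlov criterion, and Li Bassi \cite{LB} proved an analogue for Gushel--Mukai fourfolds. Our functor has the same shape as the kernel of \cite{BLT}: it is the square of the universal line, corrected by a term on the diagonal. We do not use these results, so we also obtain another proof of \eqref{KSthm}.

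We work instead on the Hilbert square $Y^{[2]}$. Galkin and Shinder \cite{GS} related this space to $F_Y$ in the Grothendieck ring. For smooth cubics, Belmans, Fu and Raedschelders \cite{BFR} lifted their relation to a semiorthogonal decomposition. We define an admissible subcategory
$$\cA_Y^{[2]}\subset \Perf(Y^{[2]})$$
by discarding the objects that come from the diagonal and from $\cO(1),\cO(2),\cO(3)$. The definition makes sense for cubics of any dimension at least four.

\begin{keythm}\label{thmB}
For every flat cubic hypersurface $Y$ of dimension at least four there is a fully faithful functor $\cA^{[2]}_Y\to \Perf(F_Y)$. For every cubic fourfold, singular or not, it is an equivalence.
\end{keythm}

Section \ref{BtoA} deduces Theorem \ref{thmA} from Theorem \ref{thmB} by locating $\Gamma^2\cA_Y$ inside $\cA_Y^{[2]}$, with the details supplied in Section \ref{details}. Theorem \ref{thmB} is proved in Section \ref{proofB}. In dimensions above four the same argument embeds $\Gamma^2\cA_Y$ in $\Perf(F_Y)$, but we do not describe the complement there.

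\section{How B implies A}\label{BtoA}

All functors, zero loci and fibre products are derived. Categories are $k$-linear, dg enhanced and idempotent complete, and `generated' refers to thick subcategories. Fix $m\geq 3$ and a flat cubic $Y=(f)$ in $\P=\P^{m+2}_k$, so that $\omega_Y=\cO(-m)$ and
$$\Perf(Y)=\langle \cA_Y,\cO(1),\dots,\cO(m)\rangle.$$
Fourfolds are the case $m=3$.

Let $G$ be the Grassmannian of lines in $\P$, let $T$ be the dual of its tautological subbundle, and let $g$ be the class of $\det T$. Let $\bL$ be the universal line, with projections $p:\bL\to\P$ and $t:\bL\to G$ and hyperplane class $h$. The map $p$ is a $\P^{m+1}$-bundle, and $g$ has degree one on its fibres.

The Hilbert square $\bH$ of $\P$ is a $\P^2$-bundle over $G$, and it has a flat double cover
$$\rho:\bL\times_G\bL\to \bH .$$
The source is the blow-up of $\P\times\P$ along the diagonal. Its exceptional divisor is a copy of $\bL$, of class $D=h_1+h_2-g$. Let $H$ be the norm of $h_1$ along $\rho$, and put $\delta=H-g$. Then $\rho^*H=h_1+h_2$ and $\rho^*\delta=D$. We will constantly use the following bundles on $\bH$, of ranks one and two:
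$$L(i;b)=\cO(iH+b\delta),\qquad R(i,j;b)=\rho_*\cO(ih_1+jh_2+bD).$$

The cubic $f$ gives sections of $\Sym^3T$, of $\cO(3h)$ and of $R(0,3;0)$. Their zero loci are
$$F=F_Y\subset G,\qquad P\subset \bL,\qquad X=Y^{[2]}\subset\bH .$$
Put $Z=\rho^{-1}X$ and $\Pi=\bH\times_GF$, and write $D$ also for the restriction of the exceptional divisor to $Z$. We have a commutative diagram, in which $r$ is the second projection:
$$\begin{tikzcd}
D\arrow[r,hook]\arrow[rr,bend left=30,"\iota"]\arrow[d,"p"'] & Z\arrow[r,"\rho"']\arrow[d,"r"'] & X\arrow[d,"s"] & \Pi\arrow[l,hook',"\jmath"']\arrow[d,"q"]\\
Y & P\arrow[l,"p"]\arrow[r,"t"'] & G & F\arrow[l,hook']
\end{tikzcd}$$
There is also a map $\pi:Z\to Y\times Y$. For $b\in \Z$ define
$$\iota_b:\Perf(Y)\to\Perf(X),\qquad \iota_bE=\iota_*\big(p^*E\otimes\cO(bD)\big).$$
Let $\cD$ be generated by the images of the $\iota_b$ with $2-m\leq b\leq 0$. Let $\cB$ be generated by the bundles $L(i;0)$ and $R(i,j;0)$ with $1\leq i\leq m$ and $j\in\Z$. We define
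$$\cA_Y^{[2]}=\langle\cB,\cD\rangle^\perp\subset\Perf(X).$$

A closed point $y\in\P$ is a singular point of $Y$ exactly when every tangent direction at $y$ gives a point of $X$. In that case $\iota$ is defined on the whole fibre $\P_y\cong\P^{m+1}_{\kappa(y)}$ of $\bL\to\P$, and we get a non-zero coherent sheaf $K_y=\iota_*\cO_{\P_y}(-1)$ on $X$. We prove the following in Sections \ref{embedding}--\ref{singular}.

\begin{prop}\label{locate}\
\begin{enumerate}
\item $\Perf(X)=\langle\cA^{[2]}_Y,\cB,\cD\rangle$ is a semiorthogonal decomposition into admissible subcategories.
\item There is a fully faithful functor $\nu:\Gamma^2\cA_Y\to\cA_Y^{[2]}$.
\item Each $K_y$ is right orthogonal to $\cB$ and $\cD$. An object $M\in\cA^{[2]}_Y$ lies in the image of $\nu$ if and only if $\RHom(M,K_y)=0$ for every singular point $y$.
\end{enumerate}
\end{prop}

The $\P^2$-bundle $\Pi$ gives a functor
$$\Psi:\Perf(X)\to\Perf(F),\qquad \Psi M=q_*\jmath^*\big(M(g-2H)\big).$$
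Before applying $\Psi$ we mutate through one object. Put
$$e=\iota_1\cO_Y(2),\qquad \widetilde M=\Cone\big(\RHom(e,M)\otimes e\to M\big),\qquad \Phi M=\Psi\widetilde M.$$
The precise form of Theorem \ref{thmB} is the following.

\begin{thm}\label{precise}
The functor $\Phi:\cA_Y^{[2]}\to\Perf(F)$ is fully faithful. If $m=3$ it is an equivalence.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $m=3$. The required functor is $\Phi\nu$.

The formula for $\Phi$ makes sense on $D_{qc}(X)$ and commutes with direct sums. The right orthogonal to $\langle\cB,\cD\rangle$ in $D_{qc}(X)$ is compactly generated by $\cA_Y^{[2]}$, so $\Phi$ identifies it with $D_{qc}(F)$. This orthogonal contains the non-zero objects $K_y$. By Proposition \ref{locate}, both assertions of the theorem will follow once we show that $\Phi K_y\cong \cI_y[1]$.

We have $\RHom(L(i;b),K_y)=\RG(\P_y,\cO(b-1))$. By \eqref{LRL} and \eqref{RRi} below, $e$ is built from $L(1;-1)$, two copies of $L(1;0)$, and $L(1;1)$. Hence $\RHom(e,K_y)=\kappa(y)$, generated by the restriction map from $D$ to $\P_y$.

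Now $e(g-2H)=\iota_*\cO_D$. The space $D\times_X\Pi$ is the universal line over $F$, and $\P_y\times_X\Pi=S_y$. So $\Psi$ sends the map $\kappa(y)\otimes e\to K_y$ to the restriction map $\kappa(y)\otimes\cO_F\to\cO_{S_y}$, whose cone is $\cI_y[1]$.
\end{proof}

\section{The supporting material}\label{details}

We say that $N$ \emph{kills} $N'$ if $\RG(N\otimes N')=0$.

\subsection{Bundles on the Hilbert square}\label{bundles}

Let $\sigma$ be the covering involution of $\rho$. We have $\rho_*\cO/\cO=\cO(-\delta)$ and $\omega_\rho=\cO(D)$. Consequently $R(i,j;b)=R(j,i;b)$ has dual $R(-i,-j;1-b)$, and there are exact triangles
\begin{gather}
L(i;b)\to R(i,i;b)\to L(i;b-1),\label{LRL}\\
R(i,j;b-1)\to R(i,j;b)\to \iota_b\cO_Y(i+j),\label{RRi}\\
\sigma^*N(-D)\to\rho^*\rho_*N\to N.\label{rhorho}
\end{gather}
None of this requires $2$ to be invertible. In particular $\iota^*L(i;b)=\cO_D(2ih+bD)$, and $\iota^*R(i,j;b)$ is an extension of the two line bundles $\cO_D((i+j)h+cD)$ with $c=b,b-1$.

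Note that $\cO(g)=L(1;-1)$ and $T=R(0,1;0)$, and that $L(i;b)$ has degree $i+b$ on the fibres of $\bH\to G$. Multiplication by the universal binary quadric gives exact sequences
\begin{equation}\label{quadric}
0\to\Sym^{c-2}T\otimes L(1;-2)\to\Sym^cT\to R(0,c;0)\to0\qquad(c\geq2).
\end{equation}
For $a\geq b$ put $\Sigma^{a,b}=\Sym^{a-b}T\otimes\cO(bg)$. By \eqref{quadric}, its pull-back to $\bH$ has a filtration with factors
\begin{equation}\label{filtration}
R(b+l,\,a-l;\,-b-2l)\ \text{ for }0\leq 2l<a-b,\qquad\text{and}\qquad L\big(\tfrac{a+b}2;-a\big)\ \text{ if $a-b$ is even.}
\end{equation}
Similarly, on $\bL$:
\begin{equation}\label{flag}
\text{the kernel of $\Sym^cT\to\cO(ch)$ is filtered by the $\cO((c-2l)h+lg)$ with $1\leq l\leq c$.}
\end{equation}
The case $c=3$ of \eqref{quadric} shows that $\Pi\subset X$ is the zero locus of a section of $T\otimes L(1;-2)$.

By \eqref{rhorho}, $Z$ is the zero locus in $\bL\times_GP$ of a section of $\cO(3h_1-D)$, and $D$ is the zero locus in $P$ of a section of $\cO(h+g)$. Both $Y\times Y$ and $P$ have relative dimension $2m+2$. So $Z$ and $X$ have the expected fibre dimension, and they are ordinary schemes, flat over $k$. The Koszul resolution of $\cO_X$ is
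\begin{equation}\label{koszul}
L(-3;1)\to R(-3,0;1)\to\cO_\bH,
\end{equation}
and adjunction gives $\omega_X=L(-m;m-1)$. Serre duality will always mean Grothendieck duality for perfect complexes, relative to $k$.

\begin{lem}\label{push}\
\begin{enumerate}
\item The natural map $\cO_{Y\times Y}\to\pi_*\cO_Z(bD)$ is an isomorphism for $0\leq b\leq m$.
\item We have $p_*\cO_D=\cO_Y$, and $p_*\cO_D(bD)=0$ for $1\leq b\leq m$.
\item Each $\iota_b$ is fully faithful, and $\RHom(\iota_bE,\iota_{b'}E')=0$ for $0<b'-b\leq m-2$.
\end{enumerate}
\end{lem}
\begin{proof}
On the blow-up of $\P\times\P$ the bundle $\cO(bD)$ pushes down to $\cO$ for $0\leq b\leq m+1$. By base change the same holds for $\bL\times_GP\to\P\times Y$. So the resolution $\cO(-3h_1+(b+1)D)\to\cO(bD)$ of $\cO_Z(bD)$ pushes down to the resolution of $\cO_{Y\times Y}$. This proves (1). Part (2) follows from the Koszul resolution of $\cO_D$ on the $\P^{m+1}$-bundle $P$, since $\cO_D(D)=\cO_D(2h-g)$.

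The right adjoint of $\iota_b$ is
\begin{equation}\label{adjoint}
\iota_b^!N=p_*\big(\iota^*N\otimes\cO((2-b)D)\big)[-1].
\end{equation}
By \eqref{rhorho}, the object $\iota^*\iota_*N$ has a natural filtration with factors $N$, $N(-D)$, $N(-D)[1]$ and $N(-2D)[1]$. So (2) gives $\iota_b^!\iota_{b'}=0$ in the stated range, and $\iota_b^!\iota_b\cong\mathrm{id}$. A monad that is isomorphic to the identity functor has invertible unit, so $\iota_b$ is fully faithful.
\end{proof}

\subsection{The Grassmannian}\label{grassmannian}

We need a little of Kapranov's theory \cite{Kap} over the integers. Write $\square[u,v]\subset\Perf(G)$ for the subcategory generated by the $\Sigma^{a,b}$ with $u\leq b\leq a\leq v$.

This subcategory contains the complex associated to any finitely generated $GL_{2,\Z}$-module $W$ whose weights lie in $[u,v]^2$. Indeed, if $(a,b)$ is a highest weight then Frobenius reciprocity gives a map $W\to W_{(a,b)}\otimes\Sigma^{a,b}$ which is bijective on this weight space, and we apply induction to its kernel and cokernel.

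Let $\phi=t_*p^*:\Perf(\P)\to\Perf(G)$. Then $\phi\cO(i)$ is $\Sym^iT$ for $i\geq0$, is zero for $i=-1$, and is $(\Sym^{-i-2}T)^\vee(-g)[-1]$ for $i\leq-2$. The line bundles $\cO(ih+bg)$ with $0\leq b\leq m+1$ and $-1\leq i+b\leq m+1$ generate $\Perf(\bL)$, and $t_*$ sends them into $\square[0,m+1]$. Hence
\begin{equation}\label{kapranov}
\square[u,u+m+1]=\Perf(G)\quad\text{for every }u.
\end{equation}
Computing on the blow-up $\bL\times_G\bL$, where $g=h_1+h_2-D$, we also find that
\begin{equation}\label{kunneth}
\RG\big(\phi E(-g)\otimes\Sigma^{a,b}\big)=\RG\big(\P,E(b-1)\big)\otimes\RG\big(\P,\cO(a-1)\big)\quad\text{for }-m\leq b\leq1.
\end{equation}

\begin{lem}\label{grass}
Suppose that $\cG\in\Perf(G)$ kills $\Sigma^{1,-3}$, and kills every $\Sigma^{a,b}$ with $-m\leq b\leq a\leq0$ and $(a,b)\neq(0,0)$. Then $\cG$ lies in the subcategory generated by $\square[2-m,0]$, $\Sigma^{1,-1}$ and $\Sigma^{2,-1}$.
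\end{lem}
\begin{proof}
The bundle $\cO_G$ satisfies the hypotheses, because $\Sigma^{a,b}=t_*\cO((a-b)h+bg)$ is acyclic for $-m\leq b\leq-1$. It also satisfies the conclusion. After replacing $\cG$ by the cone of $\RG(\cG)\otimes\cO\to\cG$, we may therefore assume that $\cG$ kills all of $\square[-m,0]$.

By \eqref{flag}, the functor $\phi$ is fully faithful on $\langle\cO,\dots,\cO(m+1)\rangle$. So the bundles $\Sym^iT(-g)$ with $0\leq i\leq m+1$ form an exceptional collection, and there is a triangle
$$\phi E(-g)\to\cG\to\cG'$$
in which $\cG'$ kills their duals. By \eqref{kunneth}, $\cG'$ also kills $\square[-m,0]$. The natural map $(\Sym^iT(-g))^\vee\to\Sigma^{1,1-i}$ is bijective on the extreme weight spaces, so its cone lies in $\square[-m,0]$. Thus $\cG'$ kills $\square[-m,1]$, and it vanishes by \eqref{kapranov}.

Since $\cG=\phi E(-g)$ kills $\Sigma^{1,-3}$, formula \eqref{kunneth} gives $\RG(E(-4))=0$. By Beilinson's theorem $E\in\langle\cO(2-m),\dots,\cO(3)\rangle$. The result now follows from the formulas for $\phi\cO(i)$.
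\end{proof}

\subsection{Divided squares}\label{divided}

For a finitely generated projective $k$-module $W$, let $\Gamma^2W=(W\otimes W)^{\Z_2}$. We extend this to complexes using \cite[Thm.~2.19]{BGMN}. That theorem says that, for functors with a stable target, restriction is an equivalence from polynomial functors of degree $\leq n$ on the stable envelope of an additive category to such functors on the additive category itself.

So $\Gamma^2$ extends uniquely to a quadratic functor on $\Perf(k)$, and then to $D(k)$ by filtered colimits. The same theorem, applied also to functors of several variables, extends the lax symmetric monoidal structure of $\Gamma^2$ and the maps
\begin{equation}\label{transfer}
(W\otimes W)_{h\Z_2}\to\Gamma^2W\to(W\otimes W)^{h\Z_2},
\end{equation}
with all their coherences. The second map is monoidal, and it is an isomorphism if $2$ is invertible. The cone of the first map is additive on projective modules, so it is an exact functor of $W$. If $W$ is a flat module then, by Lazard's theorem, $\Gamma^2W$ is still the module of symmetric tensors, and it is spanned by the tensors $w\otimes w$.

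Given a dg category $\cC$, form the category which has an object $\gamma E$ for each $E\in\cC$, and
$$\RHom(\gamma E,\gamma E')=\Gamma^2\RHom(E,E').$$
We define $\Gamma^2\cC$ to be its category of perfect modules. This is the derived version of the construction which underlies strict polynomial functors; see for example \cite{Kr}. It clearly preserves fully faithful functors.

The functor $\gamma:\cC\to\Gamma^2\cC$ is quadratic. We have
$$\gamma(E\oplus E')=\gamma E\oplus (E\cdot E')\oplus\gamma E',$$
where $E\cdot E'$ is the module $\RHom(-,E)\otimes\RHom(-,E')$, which is exact in each variable. The other morphism complexes are read off from this splitting. Thus $\RHom(E_1\cdot E_2,\gamma E)$ is $\RHom(E_1,E)\otimes\RHom(E_2,E)$, and $\RHom(E_1\cdot E_2,E_1'\cdot E_2')$ is the sum of the two evident tensor products.

By the first map in \eqref{transfer}, a triangle $E'\to E\to E''$ gives a filtration of $\gamma E$ with factors $\gamma E'$, $E'\cdot E''$ and $\gamma E''$. So if some objects $E_i$ generate $\cC$, then the $\gamma E_i$ and $E_i\cdot E_j$ generate $\Gamma^2\cC$.

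The second map in \eqref{transfer} gives a functor $\gamma E\mapsto E\boxtimes E$ from $\Gamma^2\cC$ to the category $\Sym^2\cC$ of $\Z_2$-equivariant objects in $\cC\otimes\cC$. It sends $E\cdot E'$ to the object induced from $E\boxtimes E'$. If $2$ is invertible then this functor is fully faithful and the induced objects generate, so $\Gamma^2\cC\cong\Sym^2\cC$.

\begin{rem}\label{char2}
Let $k$ be a field of characteristic $2$ and let $E\in\cA_Y$ be non-zero. The endomorphism complex of $E\boxtimes E$ in $\Sym^2\cA_Y$ has the unbounded complex $\RG(\Z_2,k)$ as a summand. Hence \eqref{KSthm} is false for every smooth cubic fourfold over $k$.
\end{rem}

\subsection{Embedding the divided square}\label{embedding}

For smooth varieties in characteristic zero the next result is due to Krug, Ploog and Sosna \cite{KPS}. On vector bundles our functor is the norm of Ferrand \cite{Fe}.

\begin{prop}\label{nu}
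There is a fully faithful functor $\nu:\Gamma^2\Perf(Y)\to\Perf(X)$ with $\nu(\gamma\cO(i))=L(i;0)$ and $\nu(E\cdot E')=\rho_*\pi^*(E\boxtimes E')$.
\end{prop}
\begin{proof}
First let $U=\Spec B$ be an affine open subset of $Y$. For a vector bundle $E$ on $U$, let $\nu(\gamma E)$ be the subsheaf of $\rho_*\pi^*(E\boxtimes E)$ on $U^{[2]}$ generated by the sections $x\boxtimes x$. For $x\in B$ the function $x\boxtimes x$ is a norm, so $\nu(\gamma\cO)=\cO$. Moreover
$$\nu\gamma(E\oplus E')=\nu\gamma E\oplus\rho_*\pi^*(E\boxtimes E')\oplus\nu\gamma E',$$
so all these sheaves are vector bundles.

Since $B$ is flat, $\Gamma^2\Hom(E,E')$ is concentrated in degree zero and spanned by tensors $u\otimes u$. These tensors preserve our subsheaves. We obtain a functor $\nu_U:\Gamma^2\Perf(U)\to\Perf(U^{[2]})$, compatible with shrinking $U$.

To see that $\nu_U$ is fully faithful we test it on the generators $\gamma\cO$ and $\cO\cdot\cO$. We need the natural maps to induce the following identifications on $U^{[2]}$:
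\begin{align*}
\RG(\cO)&=\Gamma^2B, & \RHom(\cO,\rho_*\cO)&=B\otimes B,\\
\RHom(\rho_*\cO,\cO)&=(B\otimes B)\,\mathrm{tr}, & \RHom(\rho_*\cO,\rho_*\cO)&=(B\otimes B)\oplus(B\otimes B)\,\sigma.
\end{align*}
The last three follow from Lemma \ref{push}(1). Indeed $(\rho_*\cO)^\vee$ and $\mathcal End(\rho_*\cO)/\rho_*\cO$ are both isomorphic to $\rho_*\cO(D)$, with the trace and $\sigma$ respectively corresponding to the canonical section.

For the first, $H^0(\cO)$ is a subring of $(B\otimes B)^{\Z_2}$ containing every $x\otimes x$, so it equals $\Gamma^2B$. It remains to show that $\cO_X$ has no higher direct images along the Hilbert--Chow map $\mu:\bH\to(\P\times\P)/\Z_2$. On $\bH$, the bundles $R(i,j;b)$ with $0\leq b\leq m+1$ have none. So \eqref{LRL} gives
$$R^n\mu_*L(i;b)\cong R^{n+1}\mu_*L(i;b+1)\qquad\text{for }n\geq1,\ 0\leq b\leq m.$$
The fibres of $\mu$ have dimension at most $m+1$, so these sheaves vanish for $n>b$. The resolution \eqref{koszul} now gives the required vanishing.

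Finally, choose finitely many affine opens $U_\alpha\subset Y$ whose squares cover $Y\times Y$, and let $U_J$ denote their intersections. The $U_\alpha^{[2]}$ cover $X$, so we can define $\nu$ as the composite
$$\Gamma^2\Perf(Y)\to\lim_J\Gamma^2\Perf(U_J)\to\lim_J\Perf(U_J^{[2]})=\Perf(X).$$
The second functor is fully faithful by the above. For the first we need $\Gamma^2\RG(Y,E)=\lim_J\Gamma^2\RG(U_J,E)$. The corresponding statement for the functor $(W\otimes W)_{h\Z_2}$ holds by the K\"unneth formula, since the limit is finite and the $U_\alpha\times U_\alpha$ cover $Y\times Y$. It also holds for every exact functor. So it holds for $\Gamma^2$, by \eqref{transfer}.
\end{proof}

From now on we identify $\Gamma^2\Perf(Y)$ with its image, which is generated by all the $L(i;0)$ and $R(i,j;0)$.

\subsection{Two decompositions}\label{sods}

By Lemma \ref{push}, the category $\cD$ is a semiorthogonal sum of $m-1$ copies of $\Perf(Y)$. By the same lemma and \eqref{adjoint}, we have $\Gamma^2\Perf(Y)\subset\cD^\perp$.

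Next put $\cC_i=\langle\cA_Y,\cO(1),\dots,\cO(i)\rangle$. For $1\leq i\leq m$ there is a semiorthogonal decomposition
\begin{equation}\label{step}
\Gamma^2\cC_i=\big\langle\,\Gamma^2\cC_{i-1},\ \cO(i)\cdot\cC_{i-1},\ L(i;-1),\ L(i;0)\,\big\rangle,
\end{equation}
analogous to the one for symmetric squares in \cite{Ko}. Generation follows from Section \ref{divided}, since $L(i;-1)$ is the cone of $\gamma\cO(i)\to\cO(i)\cdot\cO(i)$. The two line bundles form an exceptional pair because $\RG(\cO_X)=\RG(\cO_Z)=k$. The remaining orthogonality, and the full faithfulness of $\cO(i)\cdot(-)$ on $\cC_{i-1}$, follow from $\RHom(\cO(i),\cC_{i-1})=0$ and the formulas for morphisms in Section \ref{divided}.

The last three pieces of \eqref{step}, taken over all $i$, generate $\cB$. Therefore
\begin{equation}\label{gammaSOD}
\Gamma^2\Perf(Y)=\langle\Gamma^2\cA_Y,\cB\rangle\qquad\text{and}\qquad\Gamma^2\cA_Y=\Gamma^2\Perf(Y)\cap\cA_Y^{[2]}.
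\end{equation}
Every piece of $\cB$ and $\cD$ is embedded by a functor with both adjoints, because all the maps involved are proper and quasi-smooth. So $\cB$ and $\cD$ are admissible, and by Serre duality so is $\cA_Y^{[2]}$. This proves parts (1) and (2) of Proposition \ref{locate}.

\begin{rem}\label{euler}
Let $Y$ be a complex cubic fourfold with exactly $n$ singular points, and let $\chi$ be the Euler characteristic of periodic cyclic homology. For a quotient of an affine variety by a finite group this homology is the orbifold cohomology \cite{BDN}. By Mayer--Vietoris, $\chi(\Perf F)=\chi(F)$ and $\chi(\Sym^2\Perf Y)=\chi(Y^2/\Z_2)+\chi(Y)$. Then \eqref{step} and \cite[Thm.~5.1]{GS} give
$$\chi(\Sym^2\cA_Y)=\chi(Y^2/\Z_2)-2\chi(Y)=\chi(F)-n.$$
So if $n>0$ there is no equivalence of any kind between $\Sym^2\cA_Y$ and $\Perf(F)$ as dg categories.
\end{rem}

\subsection{The singular points}\label{singular}

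Here we prove part (3) of Proposition \ref{locate}. Let $\cV$ be the set of all bundles $L(i;b)$ with $-m\leq b\leq0$ and $R(i,j;b)$ with $1-m\leq b\leq0$. By \eqref{LRL} and \eqref{RRi}, on $X$ these generate $\langle\Gamma^2\Perf(Y),\cD\rangle$. Their restrictions to $\P_y$ are built from $\cO,\dots,\cO(m)$, so $K_y$ is right orthogonal to all of them. In view of \eqref{gammaSOD}, it remains to prove the following converse.

\begin{lem}
Let $M\in\cD^\perp$ be a perfect complex with $\RHom(M,K_y)=0$ for every singular point $y$. Then $M\in\Gamma^2\Perf(Y)$.
\end{lem}
\begin{proof}
We begin on $\bH$. Let $\bar\iota:\bL\to\bH$ be the restriction of $\rho$ to the exceptional divisor, and put $\bar\iota_1E=\bar\iota_*(p^*E\otimes\cO(D))$ for $E\in D_{qc}(\P)$. This functor is exact on sheaves. The calculation of Lemma \ref{push} shows that it is fully faithful and that its image is right orthogonal to $\cV$.

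Together, $\cV$ and the $\bar\iota_1\cO(i)$ generate all the $L(i;1)$ and $R(i,j;1)$. By \eqref{filtration} they then generate every twist of $\square[-1,m]$ by a multiple of $H$, and hence all of $\Perf(\bH)$. It follows that the right orthogonal to $\cV$ in $D_{qc}(\bH)$ is exactly the image of $\bar\iota_1$.

Now form the triangle $M_1\to M\to M_2$ in $D_{qc}(X)$, where $M_1$ lies in the localizing subcategory generated by $\Gamma^2\Perf(Y)$ and $M_2$ is right orthogonal to it. Both $M_1$ and $M$ are right orthogonal to $\cD$, so $M_2$ is right orthogonal to $\cV$. By the previous paragraph, each cohomology sheaf of $M_2$ has the form $\bar\iota_1E$ for a quasi-coherent sheaf $E$ on $\P$.

We claim that $\RHom_X(M,\bar\iota_1E)=0$ whenever $\bar\iota_1E$ is an $\cO_X$-module. This condition on $E$ passes to subquotients. So by filtered colimits and d\'evissage we may assume that $E=\cO_C(l)$, where $C\subset\P$ is an integral closed subscheme. Then $\bar\iota$ maps $p^{-1}C$ into $X$, so every closed point of $C$ is a singular point of $Y$. We have
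$$\RHom(M,\bar\iota_1E)=\RG(C,Q(l)),\qquad\text{where }Q=p_*\big(M^\vee|_{p^{-1}C}\otimes\cO(D)\big).$$
The fibre of the perfect complex $Q$ at a closed point $y$ is $\RHom(M,K_y)=0$. Hence $Q=0$, proving the claim.

Since $M$ is perfect, the claim implies that $\RHom(M,M_2)=0$. So $M$ is a summand of $M_1$. As it is compact, it lies in $\Gamma^2\Perf(Y)$ by \cite[Lem.~2.2]{Ne}.
\end{proof}

\section{Proving Theorem B}\label{proofB}

We first find an explicit functor $\Theta$ which measures the failure of $\Psi$ to be fully faithful. Then we show that it makes no contribution on the mutated objects.

\subsection{The error term}

By a \emph{pair} we mean objects $\cG\in\Perf(G)$ and $\cE\in\Perf(P)$ together with a map $\cG\to t_*\cE$. Pairs form a stable category. Since $s\rho=tr$, a pair determines a map $s^*\cG\to\rho_*r^*\cE$, and we set
$$C(\cG,\cE)=\Cone(s^*\cG\to\rho_*r^*\cE)\otimes\cO(\delta).$$
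Each $N\in\Perf(X)$ gives a pair $(s_*N,\,r_*\rho^*N)$, and we define $\Theta N=C(s_*N,r_*\rho^*N)$. The two counits induce a natural map
$$\Theta N\to\Cone(N\to\rho_*\rho^*N)\otimes\cO(\delta)=N.$$
The next result makes the projection functors of the decomposition in \cite{BFR} explicit, and it holds for all cubics.

\begin{prop}\label{error}
For $N',N\in\Perf(X)$, the fibre of the map $\RHom(N',N)\to\RHom(\Psi N',\Psi N)$ is $\RHom(N',\Theta N)$.
\end{prop}
\begin{proof}
The right adjoint of $\Psi$ is $\Psi^!=\jmath_*(q^*(-)\otimes\mathcal L)[2]$, where the line bundle $\mathcal L$ has degree $-1$ on the fibres of $q$. We will prove three statements:
\begin{enumerate}
\item $\Psi^!$ is fully faithful.
\item $\Psi\Theta=0$.
\item The cone of $\Theta N\to N$ lies in the image of $\Psi^!$.
\end{enumerate}
Together they identify this cone with $\Psi^!\Psi N$, compatibly with the unit, which proves the proposition.

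Recall that $\Pi\subset X$ is cut out by a section of $T\otimes L(1;-2)$. So the cone of $\jmath^*\jmath_*\to\mathrm{id}$ is built from twists by bundles of fibre degrees $1$ and $2$. Statement (1) follows because $\cO(-1)$ and $\cO(-2)$ are acyclic on $\P^2$. For (2), note that $\delta-2H$ has fibre degree $-1$. The two terms of $\Psi C(\cG,\cE)$ vanish because $\cO(-1)$ is acyclic on $\P^2$ and on $\P^1$ respectively.

Everything in (3) is linear over $\Perf(G)$. By the Koszul resolution of $\cO_\Pi$, the objects $\jmath_*\mathcal L$, $\cO(H)$ and $\cO$ generate $\Perf(X)$ as a module over $\Perf(G)$. For $N=\jmath_*\mathcal L$ we have $s_*N=0$ and $r_*\rho^*N=0$, so (3) is clear. For the other two we show that $\Theta N\cong N$, that is, that the complex
\begin{equation}\label{three}
s^*s_*N\to\rho_*r^*r_*\rho^*N\to N(-\delta)
\end{equation}
is exact.

For $N=\cO(H)$, the Koszul resolutions of $X$ and $Z$ show that both direct images can be computed on the ambient spaces. Then \eqref{three} is the pull-back from $G$ of the exact sequence $\Gamma^2T\to T\otimes T\to\det T$.

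For $N=\cO$, the same resolutions show that \eqref{three} is a complex of vector bundles of ranks $3$, $4$ and $1$. Its second map is surjective, so we must show that a certain map between bundles of rank $3$ is invertible. Over $G\setminus F$ the map $s$ is finite, so there $\cO\cong\cO(H)$ locally on $G$, and the previous case applies. Thus the determinant is invertible away from $\Pi$. The complex commutes with base change, so it is enough to treat the universal non-zero cubic form over $\Z$. There $X$ is regular and $\Pi$ has codimension two, so the determinant is invertible everywhere.
\end{proof}

\subsection{The mutation}

Let $M\in\cA^{[2]}_Y$. By \eqref{LRL} and \eqref{RRi}, the category $\langle\cB,\cD\rangle$ contains those bundles in $\cV$ which have $1\leq i\leq m$. Taking duals, we see that for $-m\leq i\leq-1$ and all $j$:
\begin{equation}\label{Mkills}
M\text{ kills }L(i;b)\text{ for }0\leq b\leq m,\text{ and }R(i,j;b)\text{ for }1\leq b\leq m.
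\end{equation}
For the object $e$ we have
$$\RG(e\otimes N)=\RG\big(D,\iota^*N(D+2h)\big),\qquad\RHom(e,N)=\RG\big(D,\iota^*N(D-2h)\big)[-1].$$
So by Lemma \ref{push}(2), for all $i$ and $j$:
\begin{equation}\label{ekills}
e\text{ and }e^\vee\text{ kill }L(i;b)\text{ for }0\leq b\leq m-1,\text{ and }R(i,j;b)\text{ for }1\leq b\leq m-1.
\end{equation}
In addition $e^\vee$ kills $R(0,1;0)$, because $\cO_Y(-1)$ is acyclic.

The object $e$ is exceptional by Lemma \ref{push}(3). Also $e\otimes\omega_X^{-1}=\iota_{2-m}\cO(2m+2)$ lies in $\cD$, so $\RHom(M,e)=0$. Hence the mutation $M\mapsto\widetilde M$ is fully faithful on $\cA_Y^{[2]}$, and $\RHom(e,\widetilde M)=0$. Define
$$\cN=\big\{\,N\in\Perf(X)\;:\;\RHom(\widetilde M,N)=0\text{ for all }M\in\cA_Y^{[2]}\,\big\}.$$
By Proposition \ref{error}, $\Phi$ is fully faithful provided that $\Theta\widetilde M\in\cN$ for every $M\in\cA_Y^{[2]}$.

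Let $\cP\subset\Perf(P)$ be generated by $p^*\Perf(Y)$ and $p^*\Perf(Y)\otimes\cO(-g)$.

\begin{lem}\label{null}
The category $\cN$ contains:
\begin{enumerate}
\item $C(\cG,\cE)$, whenever $\cG$ satisfies the hypotheses of Lemma \ref{grass} and $\cE\in\cP$;
\item $C(t_*\cE,\cE)$, for $\cE=\cO_P(3h-2g)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $1-m\leq i\leq0$. By \eqref{Mkills} and Serre duality, $\cA_Y^{[2]}$ is left orthogonal to $L(i;b)$ for $-1\leq b\leq m-1$, and to $R(i,j;b)$ for $0\leq b\leq m-1$. Combining this with what we know about $e^\vee$, we find that for such $i$ the category $\cN$ contains
\begin{equation}\label{list}
L(i;b)\ \ (0\leq b\leq m-1),\qquad R(i,j;b)\ \ (1\leq b\leq m-1),\qquad R(0,1;0).
\end{equation}
By Serre duality it also contains $e\otimes\omega_X=\iota_m\cO(2-2m)$. Then \eqref{RRi} gives $R(1-m,1-m;m)\in\cN$, and \eqref{LRL} gives $L(1-m;m)\in\cN$. In particular $L(-2;3)\in\cN$: for $m=3$ it is this last bundle, and for $m>3$ it appears in \eqref{list}.

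(1) For $2-m\leq b\leq a\leq0$, all the factors of $s^*\Sigma^{a,b}(\delta)$ given by \eqref{filtration} appear in \eqref{list}. The same holds for $\Sigma^{1,-1}$, where the factors are $R(-1,1;2)$ and $L(0;0)$, and for $\Sigma^{2,-1}$, where they are $R(-1,2;2)$ and $R(0,1;0)$. So $s^*\cG(\delta)\in\cN$ by Lemma \ref{grass}. The other term $(\rho_*r^*\cE)(\delta)$ is built from the bundles $R(0,j;1)$ and $R(-1,j;2)$, which also appear in \eqref{list}.

(2) The complex $t_*\cO_P(3h)$ is the cone of $f:\cO\to\Sym^3T$. By \eqref{quadric}, the cone of $s^*t_*\cO_P(3h)\to R(0,3;0)$ is therefore built from $\cO$ and $T\otimes L(1;-2)$. After twisting by $\delta-2g$ these become $L(-2;3)$ and $R(-1,0;1)$, which lie in $\cN$.
\end{proof}

\subsection{Vanishing of the error}

\begin{prop}\label{ff}
For every $M\in\cA_Y^{[2]}$ we have $\Theta\widetilde M\in\cN$. Hence $\Phi$ is fully faithful.
\end{prop}
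\begin{proof}
We split the pair associated to $\widetilde M$ into two pairs, one of each type in Lemma \ref{null}.

\emph{Step 1: the splitting.} We have $\rho_*r^*\cO(jh+cg)=R(c,c+j;-c)$. So by \eqref{Mkills}, the object $r_*\rho^*M$ kills $\cO(jh+cg)$ for all $j$ and $-m\leq c\leq-1$. Since $P\to Y$ is a $\P^{m+1}$-bundle, this says that $r_*\rho^*M\in\cP$.

For $e=\iota_*\cO_D(4h-g)$, the triangle \eqref{rhorho} and the Koszul resolution of $D\subset P$ give triangles
$$\cO_D(2h)\to r_*\rho^*e\to\cO_D(4h-g),\qquad \cO_P(4h-g)\to\cO_D(4h-g)\to\cO_P(3h-2g)[1].$$
Here $\cO_D(2h)$ and $\cO_P(4h-g)$ lie in $\cP$, while $\cO_P(3h-2g)$ lies in $\cP^\perp$.

So for every $N\in\langle e,\cA_Y^{[2]}\rangle$ there is a functorial triangle $\cE_1\to r_*\rho^*N\to\cE_2$, with $\cE_1\in\cP$ and with $\cE_2$ in the subcategory generated by $\cO_P(3h-2g)$. Let $\cG_1=\cG_1(N)$ be the fibre of the composite $s_*N\to t_*r_*\rho^*N\to t_*\cE_2$. We get a triangle of pairs
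\begin{equation}\label{pairs}
(\cG_1,\cE_1)\to(s_*N,r_*\rho^*N)\to(t_*\cE_2,\cE_2).
\end{equation}
By Lemma \ref{null}, it is enough to check that $\cG_1(\widetilde M)$ satisfies the hypotheses of Lemma \ref{grass}.

\emph{Step 2: $\cG_1(N)$ kills $\Sigma^{a,b}$ for $-m\leq b\leq a\leq0$ and $(a,b)\neq(0,0)$.} Since $\cG_1$ is exact in $N$, we may check this for $M$ and $e$ separately. We have $\cG_1(M)=s_*M$, and by \eqref{Mkills} the object $M$ kills every factor in \eqref{filtration}. For $e$, the composite $s_*e\to t_*r_*\rho^*e\to t_*\cO_D(4h-g)$ is the identity. Hence
$$\cG_1(e)=t_*\cO_P(4h-g)=\phi(\cO_Y(4))(-g),$$
and the claim follows from \eqref{kunneth}.

\emph{Step 3: $\cG_1(\widetilde M)$ kills $\Sigma^{1,-3}$.} For any pair, let $\beta(\cG,\cE)$ be the fibre of the map
$$\RG\big(G,\cG\otimes\Sigma^{1,-3}\big)\to\RG\big(P,\cE(4h-3g)\big)$$
induced by $\Sym^4T\to\cO(4h)$. We apply $\beta$ to \eqref{pairs} with $N=\widetilde M$. Line bundles of degrees $-4,\dots,-1$ are acyclic on the fibres of $P\to Y$, because $m\geq3$. Since $\cE_1\in\cP$, this gives
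$$\beta(\cG_1,\cE_1)=\RG(\cG_1\otimes\Sigma^{1,-3}).$$
Together with \eqref{flag}, it also gives $\beta(t_*\cE_2,\cE_2)=0$.

On the middle pair, $\beta$ is the cohomology of $\widetilde M$ tensored with the kernel of $s^*\Sigma^{1,-3}\to R(-3,1;3)$. By \eqref{filtration} this kernel has factors $R(-2,0;1)$ and $L(-1;-1)$. So we must show that $\widetilde M$ kills these two bundles.

By \eqref{Mkills} and \eqref{ekills}, $\widetilde M$ kills $R(-2,0;1)$, $R(-1,-1;1)$ and $L(-1;0)$. By construction it also kills $e^\vee$, which is the fibre of $R(-1,-1;0)\to R(-1,-1;1)$. Therefore it kills $R(-1,-1;0)$, and by \eqref{LRL} it kills $L(-1;-1)$.
\end{proof}

\subsection{Generation for fourfolds}

The following completes the proof of Theorem \ref{precise}. It is a relative version of Bridgeland's indecomposability argument \cite{Br}.

\begin{prop}
If $m=3$ then $\Phi$ is essentially surjective.
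\end{prop}
\begin{proof}
The inclusion of $\cA_Y^{[2]}$, the mutation and $\Psi$ all have right adjoints. So the image $\cC$ of $\Phi$ is right admissible. Since $\omega_F$ is trivial, Serre duality shows that the decomposition $\Perf(F)=\langle\cC^\perp,\cC\rangle$ is completely orthogonal. It therefore extends to a product decomposition of $D_{qc}(F)$.

Write $\cO_F=\cO'\oplus\cO''$ with $\cO'\in\cC$ and $\cO''\in\cC^\perp$. The supports $F'$ and $F''$ of these summands are disjoint closed sets which cover $F$. For $x\in F'$ the object $\kappa(x)$ is indecomposable and receives a non-zero map from $\cO'$, so it lies in the factor generated by $\cC$. Hence every object of $\cC^\perp$ is supported on $F''$. In the same way every object of $\cC$ is supported on $F'$.

The Fano scheme of any cubic fourfold over a field is connected \cite[Thm.~2.1]{DM}. So it suffices to show that $F'$ meets every fibre of $F\to\Spec k$. Let $E\in\cA_Y$ be the projection of $\cO_Y$. It is non-zero on every fibre of $Y$, because the Hilbert polynomials of $\cO,\dots,\cO(3)$ are linearly independent. Hence the endomorphism complex of $E\cdot E$ is non-zero at every point of $\Spec k$. By full faithfulness, $\Phi\nu(E\cdot E)$ is non-zero on every fibre of $F$. Thus $F''$ is empty and $\cC^\perp=0$.
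\end{proof}

\end{document}
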